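\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CP}{\mathbb{C}P}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\cB}{\mathcal B}

\title[Toric Structures on Bundles of Projective Spaces]{A Short Proof of Uniqueness and Finiteness for Toric Structures on Bundles of Projective Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Following the finiteness theorems of Karshon--Kessler--Pinsonnault \cite{KKP} and Borisov--McDuff \cite{McD}, Fanoe \cite{F} counted the toric structures on a nontrivial toric $\CP^r$ bundle over $\CP^s$. He showed that the structure is unique when $r<s$, and that for $r,s\geq 2$ only finitely many occur even as the symplectic form varies. We give a short proof of both theorems. The relation of lowest degree in the cohomology ring is a product of classes dual to facets of the moment polytope. Factoring it recovers these classes up to sign, and the symplectic class fixes the signs. The proof needs no characteristic classes and no classification of bundles, and it improves the bounds in the finiteness theorem.
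\end{abstract}

\maketitle

\section{Introduction}

Let $r,s\geq 1$, and let $\ba=(a_1,\ldots,a_r)$ be an integer vector with $0=:a_0\leq a_1\leq\ldots\leq a_r$. Write $\sigma_k$ for the $k$th elementary symmetric function, and put $K_{\ba}=\sigma_1(\ba)-s$. For $\kappa>K_{\ba}$, the inequalities
\begin{equation}\label{model}
\xi_j\geq -1\quad(1\leq j\leq r+s),\qquad
\sum_{i=1}^r\xi_i\leq 1,\qquad
\sum_{j=r+1}^{r+s}\xi_j\leq\kappa+\sum_{i=1}^r a_i\xi_i
\end{equation}
define a Delzant polytope whose fan does not depend on $\kappa$. Its toric manifold $(M_{\ba},\omega_{\ba}^\kappa,T_{\ba})$ is a $\CP^r$ bundle over $\CP^s$, and we say that it has \textbf{type} $(r,s)$. When $\ba=0$ it is a product. Two toric manifolds are \textbf{equivalent} if they are equivariantly symplectomorphic after some identification of their tori.

This notation is Fanoe's \cite{F}. The starting point is his Theorem 1.1, a symplectic form of Kleinschmidt's classification \cite{Kl}, which we reprove in section 2.

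\begin{theorem}\label{classification}
Let $(M,\omega,T)$ be a closed toric symplectic manifold with $\dim H^2(M)=2$. Then it is equivalent to $(M_{\ba},\mu\,\omega_{\ba}^\kappa,T_{\ba})$ for some scale $\mu>0$, some type and some $(\ba;\kappa)$. These data are unique, apart from the interchange of the two factors when $\ba=0$.
\end{theorem}

To compare two such manifolds we use one numerical invariant. For $\bc=(c_0,\ldots,c_r)$ put
\begin{equation}\label{variance}
V(\bc)=\sum_{i<j}(c_i-c_j)^2=r\,\sigma_1(\bc)^2-2(r+1)\,\sigma_2(\bc),
\end{equation}
and abbreviate $V(0,\ba)$ to $V(\ba)$. Translating or negating all the entries does not change $V$. The following proposition is proved in section 3.

\begin{proposition}\label{key}
Let $M_{\ba}$ have type $(r,s)$, with $\ba\neq0$ and $s\geq2$. Let $M_{\bb}$ have any type, and let $\psi:H^*(M_{\bb};\bZ)\to H^*(M_{\ba};\bZ)$ be an isomorphism of graded rings.
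\begin{enumerate}
\item $M_{\bb}$ has type $(r,s)$, and $V(\bb)=V(\ba)$.
\item Suppose that $\psi(\mu[\omega_{\bb}^{\kappa'}])=[\omega_{\ba}^\kappa]$ for some $\mu>0$, $\kappa'>K_{\bb}$ and $\kappa>K_{\ba}$. Then $\mu=1$, $\kappa'=\kappa$, and $\psi[\omega_{\bb}^\lambda]=[\omega_{\ba}^\lambda]$ for all $\lambda>\max(K_{\ba},K_{\bb})$. If $r<s$, then also $\bb=\ba$.
\end{enumerate}
\end{proposition}

Toric structures are counted as in \cite{F}.

\begin{definition}
Write $(M,\omega)\sim(M',\omega')$ if, for some diffeomorphism $\phi:M\to M'$, the forms $\phi^*\omega'$ and $\omega$ are cohomologous and are joined by a path of symplectic forms. The class may vary along the path. For $\kappa>K_{\ba}$, let $N(\ba;\kappa)$ be the number of equivalence classes of toric manifolds $(M',\omega',T')$ with $(M',\omega')\sim(M_{\ba},\omega_{\ba}^\kappa)$.
\end{definition}

For $\kappa\leq K_{\ba}$ there is no form $\omega_{\ba}^\kappa$, and Fanoe counts the other bundles in the deformation class that exist at $\kappa$; see the discussion after \cite[Theorem 1.17]{F}. Explicitly, let $\cB(\ba)$ be the set of $\bb$ of the same type as $\ba$ such that $(M_{\bb},\omega_{\bb}^\lambda)\sim(M_{\ba},\omega_{\ba}^\lambda)$ for some $\lambda>\max(K_{\ba},K_{\bb})$. Then for $\kappa\leq K_{\ba}$ one sets
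\begin{equation}\label{count}
N(\ba;\kappa)=\#\{\bb\in\cB(\ba)\mid K_{\bb}<\kappa\}.
\end{equation}
Lemma \ref{countlemma} shows that, in the cases we treat, this formula holds for every $\kappa$.

Products were dealt with by McDuff \cite[Proposition 1.8]{McD}, so we keep Fanoe's standing assumption that $\ba\neq0$. The two main theorems, proved in section 4, contain Theorems 1.10 and 1.19 of \cite{F}.

\begin{theorem}\label{uniqueness}
If $\ba\neq0$ and $r<s$, then
\[
N(\ba;\kappa)=\begin{cases}0&\text{if }\kappa\leq K_{\ba},\\ 1&\text{if }\kappa>K_{\ba}.\end{cases}
\]
Moreover, for $\kappa>K_{\ba}$, the integral cohomology ring together with the symplectic class determines $(M_{\ba},\omega_{\ba}^\kappa,T_{\ba})$ up to equivalence among all toric manifolds.
\end{theorem}

\begin{theorem}\label{finiteness}
Let $\ba\neq0$ and $s\geq2$.
\begin{enumerate}
\item If $\bb$ has the same type as $\ba$, and $\sigma_k(0,\bb)=\sigma_k(C,C+\ba)$ for $k=1,2$, then
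\[
-\tfrac1{r+1}\sigma_1(\ba)\leq C\leq\tfrac{r-1}{r+1}\sigma_1(\ba).
\]
\item For $\kappa>r\sigma_1(\ba)-s$, the number $N(\ba;\kappa)$ is finite and independent of $\kappa$.
\item Up to isomorphism, only finitely many fans occur among the toric manifolds with the integral cohomology ring of $M_{\ba}$. In particular, only finitely many occur among the toric structures for all symplectic forms on $M_{\ba}$.
\end{enumerate}
\end{theorem}

\begin{remark}
Fanoe has the upper bound $\frac{r-1}{r}\sigma_1(\ba)$ in (1), and the range $\kappa\geq(r+1-\frac1r)\sigma_1(\ba)-s$ in (2). For $r\geq2$ our statements are stronger. For $r=1$ his range begins at $K_{\ba}$, where $N$ jumps, so his inequality must be read as strict, as it is in his proof. The two statements then agree.
\end{remark}

The proofs in \cite{F} pass from cohomology rings to isomorphisms of projective and symplectic bundles, and from there to deformations. They rest on work of Choi, Masuda and Suh \cite[Theorem 6.1 and Lemma 6.2]{CMS}, who locate the class of the base by finding all classes with vanishing $(s+1)$st power. That lemma fails for $r=1$, which needs its own argument. The shortest treatment of the cohomological step that we know is that of Cho, Lee, Masuda and Park \cite[\S4]{CLMP}, for Fano varieties. They apply the same lemma, quote a separate result for $r=1$, fix signs with $c_1$, and compare linear factors at the end. Higashitani and Tu \cite{HT} also start from nilpotent classes, for towers whose fibers have dimension at least two.

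Here we factor first. When $r<s$ this gives the fiber classes at once, for every $r$, and the base class is read off from their differences. The signs come from the positivity of the volumes of the facets, a fact also used by Borisov and McDuff \cite[\S3]{McD}. Of the lemma in \cite{CMS} we need only the easy case $r\geq s$, which we prove in place. The idea of bounding $C$ by means of $\sigma_2$ is Fanoe's; the invariant $V$ reduces it to the Cauchy--Schwarz inequality. The further results of \cite{F}, such as those on bundles over $\CP^1$, are not revisited.

\section{Definitions and Basic Facts}

Let $(M^{2n},\omega,T)$ be a closed connected toric manifold with moment polytope
\[
\Delta=\{\xi\mid\langle\xi,\eta_j\rangle\leq\kappa_j,\ 1\leq j\leq m\},
\]
where $\eta_j$ is the primitive outward conormal to the facet $F_j$. The preimage of $F_j$ is a symplectic submanifold of $M$. We call its Poincar\'e dual $D_j\in H^2(M;\bZ)$ a \textbf{facet class}, and we write $w=[\omega]$. We use only the following standard facts \cite{Dan,Del,Gui}.

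\begin{itemize}
\item[(T1)] The polytope $\Delta$ is simple, and the conormals at each vertex form a lattice basis. Up to translations and $GL(n;\bZ)$, it determines the toric manifold up to equivalence.
\item[(T2)] The ring $H^*(M;\bZ)$ is generated by the $D_j$. The relations are $\sum_j\langle\xi,\eta_j\rangle D_j=0$ for integral $\xi$, and $\prod_{j\in J}D_j=0$ whenever $\bigcap_{j\in J}F_j=\emptyset$. With the usual normalization, $w=\sum_j\kappa_jD_j$.
\item[(T3)] The symplectic forms of polytopes with a common fan can be realized as invariant K\"ahler forms on the toric variety of that fan. Any two are therefore joined by a segment of symplectic forms.
\end{itemize}

By (T2), the map $\xi\mapsto(\kappa_j-\langle\xi,\eta_j\rangle)_j$ is an integral affine identification
\begin{equation}\label{gale}
\Delta\cong\Bigl\{t\in\bR^m_{\geq0}\Bigm|\sum_j t_jD_j=w\Bigr\},\qquad F_j=\{t_j=0\}.
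\end{equation}
So the lattice $H^2(M;\bZ)$, with the list of facet classes and the class $w$, determines the toric manifold.

Call $D\in H^2(M;\bR)$ \textbf{positive} if $Dw^{n-1}$ is a positive multiple of $w^n$. This notion depends only on the ring and on $w$. Every facet class is positive, because $\int_MD_jw^{n-1}$ is the integral of $\omega^{n-1}$ over a symplectic submanifold.

The next lemma is Kleinschmidt's theorem in terms of facet classes. This use of Gale duality is well known; see for example \cite{RT}.

\begin{lemma}\label{normalform}
Suppose that $\dim H^2(M)=2$. Then there are $r,s\geq1$ with $r+s=n$, integers $0=a_0\leq a_1\leq\ldots\leq a_r$, and a basis $x,y_0$ of $H^2(M;\bZ)$, such that the facet classes are
\[
x\ \ (s+1\text{ times})\qquad\text{and}\qquad y_i=y_0-a_ix\ \ (0\leq i\leq r).
\]
Moreover $w=px+qy_0$ with $p,q>0$, and
\[
H^*(M;\bZ)=\bZ[x,y_0]/(x^{s+1},f),\qquad f=y_0y_1\cdots y_r.
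\]
\end{lemma}

\begin{proof}
We have $m=n+2$. The $D_j$ and $w$ lie in the open half-plane of positive classes. No $D_j$ lies on the ray through $w$, since \eqref{gale} would then contain a point on $n+1$ facets. So this ray divides the facets into two groups $A$ and $B$.

If $j\in A$ and $k\in B$, then $w$ is a positive combination of $D_j$ and $D_k$, so the other $n$ facets meet at a vertex. Their conormals form a basis, so the linear relations in (T2) show that $D_j,D_k$ generate $H^2(M;\bZ)$. For a suitable orientation we thus have
\[
\det(D_j,D_k)=1\qquad(j\in A,\ k\in B).
\]
On the other hand, $w$ is not a nonnegative combination of classes from one group. Hence a set of facets has empty intersection exactly when it contains $A$ or $B$. Since $\Delta$ and its facets are nonempty, each group has at least two members.

If $A$ contains two different classes $D,D'$, the equations $\det(D,\cdot)=\det(D',\cdot)=1$ have at most one solution, so all classes in $B$ are equal. Thus one of the groups consists of copies of a single class $x$. By the determinant condition, the classes in the other group differ by integer multiples of $x$, and we can label them as stated. The ring is then given by (T2).
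\end{proof}

\begin{proof}[Proof of Theorem \ref{classification}]
Apply the linear relations in (T2) to the polytope \eqref{model}. The last facet and the facets $\xi_j=-1$ with $j>r$ have a common class $x$. If $y_0$ is the class of the facet $\xi_1+\ldots+\xi_r=1$, then the facet $\xi_i=-1$ with $i\leq r$ has class $y_i=y_0-a_ix$. Hence
\begin{equation}\label{class}
[\omega_{\ba}^\kappa]=y_0+\ldots+y_r+(s+\kappa)x=(\kappa-K_{\ba})x+(r+1)y_0.
\end{equation}
Given $M$, take the data of Lemma \ref{normalform} and put $\mu=q/(r+1)$ and $\kappa=K_{\ba}+p/\mu$. Then $(M,\omega,T)$ and $(M_{\ba},\mu\,\omega_{\ba}^\kappa,T_{\ba})$ have the same facet classes and symplectic class, so they are equivalent.

An equivalence preserves the facet classes, the class $w$, and hence the two groups. If $\ba\neq0$, only one group consists of equal classes. This determines $x$, and then $y_0$, $\ba$, $p$ and $q$. If $\ba=0$, the only choice is which group to call $x$.
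\end{proof}

\section{Equivalences between Toric Manifolds}

We now prove Proposition \ref{key}, and use it to establish the formula \eqref{count}.

\begin{proof}[Proof of Proposition \ref{key}]
Identify the two rings by $\psi$. Write $(r',s')$ for the type of $M_{\bb}$, and $x'$, $y_i'$, $f'$ for its data in Lemma \ref{normalform}. In the polynomial ring on $H^2(M_{\ba};\bR)$, graded by polynomial degree, the ideal of relations is
\[
I=(x^{s+1},f)=(x'^{\,s'+1},f').
\]
The lowest degree occurring in $I$ gives $\min(r',s')=\min(r,s)$, and the top degree of the quotient gives $r'+s'=r+s$. So $(r',s')$ is $(r,s)$ or $(s,r)$.

All facet classes are primitive. Under the hypothesis of (2), those of both manifolds are positive for the same class $w$. To prove (2) it suffices to show that
\begin{equation}\label{goal}
x'=x,\qquad \sum_i y_i'=\sum_i y_i,
\end{equation}
and that $\bb=\ba$ when $r<s$. The other assertions then follow from \eqref{class}, because $x$ and $\sum_iy_i$ are linearly independent.

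\smallskip
\emph{The case $r<s$.} The part of $I$ of lowest degree is spanned by $f$. Since $\ba\neq0$, the factors of $f$ are not all proportional, so $f$ is not a scalar multiple of a power of $x'$. Hence $(r',s')=(r,s)$, and $f'$ is a scalar multiple of $f$. By unique factorization, the $y_i'$ are the classes $\pm y_i$ in some order. Since $|\det(y_i,y_j)|=|a_i-a_j|$, and likewise for $\bb$, we get $V(\bb)=V(\ba)$.

Under the hypothesis of (2), positivity makes all the signs $+$. Then $x$ and $x'$ are both primitive, positive and parallel to $y_0-y_r\neq0$, so $x'=x$. The lists $y_0-a_ix$ and $y_0'-b_ix$ now agree up to order. As both $\ba$ and $\bb$ are nondecreasing from $a_0=b_0=0$, we get $\bb=\ba$ and \eqref{goal}.

\smallskip
\emph{The case $r\geq s$.} If $r>s$ and $(r',s')=(s,r)$, then $f'$ has the lowest degree in $I$. It is then a scalar multiple of $x^{s+1}$, which forces $\bb=0$, and we may interchange the two factors of $M_{\bb}$. So we assume that $(r',s')=(r,s)$. (We will find that $V(\bb)=V(\ba)>0$, so the interchange never actually occurs.)

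We claim that $x'=\pm x$. By degree,
\[
x'^{\,s+1}=\alpha x^{s+1}+\beta f
\]
for real numbers $\alpha,\beta$, with $\beta=0$ if $r>s$. If $x$ and $x'$ were independent, we would have $\beta\neq0$ and $r=s$. Setting $x=1$ and $x'=t$ would turn $\beta f$ into $t^{s+1}-\alpha$. The roots of this polynomial would then all be real, and not all equal since $\ba\neq0$. But for $s\geq2$ the sum of their squares is zero. This proves the claim.

Write $x'=\delta x$ with $\delta=\pm1$. Since $x,y_0$ and $x',y_0'$ are both lattice bases, $\varepsilon y_0=y_0'-Cx'$ for some $\varepsilon=\pm1$ and $C\in\bZ$. Thus
\[
\varepsilon y_i=y_0'-c_ix',\qquad c_i=C+\varepsilon\delta a_i.
\]
The product of these classes lies in $I=(x'^{\,s+1},f')$. Like $f'$, it is homogeneous of degree $r+1$ and monic in $y_0'$. Therefore
\[
\prod_{i=0}^r(y_0'-c_ix')\equiv\prod_{i=0}^r(y_0'-b_ix')\pmod{x'^{\,s+1}}.
\]
As $s\geq2$, the vectors $\bc$ and $(0,\bb)$ have the same $\sigma_1$ and $\sigma_2$. So $V(\bb)=V(\bc)=V(\ba)$ by \eqref{variance}, and $\sum_iy_i'=\varepsilon\sum_iy_i$.

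Under the hypothesis of (2), positivity gives $\delta=1$. Reducing $\mu[\omega_{\bb}^{\kappa'}]=[\omega_{\ba}^\kappa]$ modulo $x$ gives $\mu\varepsilon=1$, so $\varepsilon=1$. This proves \eqref{goal}.
\end{proof}

\begin{lemma}\label{countlemma}
If $\ba\neq0$ and $s\geq2$, then \eqref{count} holds for every $\kappa$.
\end{lemma}

\begin{proof}
Let $\kappa>K_{\ba}$. By Theorem \ref{classification} and Proposition \ref{key}, every toric manifold counted by $N(\ba;\kappa)$ is equivalent to $(M_{\bb},\omega_{\bb}^\kappa,T_{\bb})$ for exactly one $\bb$ of type $(r,s)$. This $\bb$ lies in $\cB(\ba)$ and has $K_{\bb}<\kappa$.

Conversely, let $\bb\in\cB(\ba)$ with $K_{\bb}<\kappa$, and let $\phi:M_{\ba}\to M_{\bb}$ realize the relation $\sim$ at some $\lambda$. Proposition \ref{key}(2) gives $\phi^*[\omega_{\bb}^\kappa]=[\omega_{\ba}^\kappa]$. By (T3) and the choice of $\phi$, each of the forms
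\[
\phi^*\omega_{\bb}^\kappa,\qquad\phi^*\omega_{\bb}^\lambda,\qquad\omega_{\ba}^\lambda,\qquad\omega_{\ba}^\kappa
\]
is joined to the next by symplectic forms. So $(M_{\bb},\omega_{\bb}^\kappa)\sim(M_{\ba},\omega_{\ba}^\kappa)$.
\end{proof}

\section{Proofs of the Main Theorems}

\begin{proof}[Proof of Theorem \ref{uniqueness}]
Since $r<s$, we have $s\geq2$. Proposition \ref{key}(2) gives $\cB(\ba)=\{\ba\}$, and \eqref{count} gives the formula for $N$. The last assertion is Theorem \ref{classification} combined with Proposition \ref{key}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{finiteness}]
Suppose that $\bb$ has type $(r,s)$ and $V(\bb)=V(\ba)$. Apply the Cauchy--Schwarz inequality, keep only the terms with $i=0$ in the sum defining $V(\bb)$, and use $\sigma_2(\ba)\geq0$ in \eqref{variance}. This gives
\[
\sigma_1(\bb)^2\leq r\sum_{j=1}^rb_j^2\leq rV(\bb)=rV(\ba)\leq r^2\sigma_1(\ba)^2,
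\]
so that
\begin{equation}\label{bound}
0\leq\sigma_1(\bb)\leq r\sigma_1(\ba).
\end{equation}
Only finitely many nonnegative integer vectors $\bb$ satisfy \eqref{bound}.

In (1), we have $V(\bb)=V(C,C+\ba)=V(\ba)$ and $\sigma_1(\bb)=(r+1)C+\sigma_1(\ba)$. So \eqref{bound} is the required estimate.

By Proposition \ref{key}(1), every $M_{\bb}$ with the cohomology ring of $M_{\ba}$ has type $(r,s)$ and satisfies \eqref{bound}. Together with Theorem \ref{classification}, this proves (3). It also shows that $\cB(\ba)$ is finite, and that $K_{\bb}\leq r\sigma_1(\ba)-s$ for all $\bb\in\cB(\ba)$. Hence \eqref{count} gives $N(\ba;\kappa)=\#\cB(\ba)$ for all $\kappa>r\sigma_1(\ba)-s$, which is (2).
\end{proof}

\begin{remark}
Part (3) also holds for $\ba=0$ when $r,s\geq2$; compare \cite[Proposition 1.8]{McD}. Indeed, an $M_{\bb}$ with the ring of $\CP^r\times\CP^s$ has type $(r,s)$ or $(s,r)$, by the comparison of degrees in section 3. If $\bb\neq0$, Proposition \ref{key}(1) with the roles reversed gives $V(\bb)=0$, which is absurd. So only the product fan occurs.
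\end{remark}

We end with two examples, which show that the new bound is sharp and that the signs matter.

\begin{example}
Take $\ba=(0,\ldots,0,r+1)$, $\bb=(r+1,\ldots,r+1)$ and $C=r-1$. Both $(0,\bb)$ and $(C,C+\ba)$ have $\sigma_1=r(r+1)$ and $V=r(r+1)^2$, so they also have the same $\sigma_2$. Thus the upper bound in Theorem \ref{finiteness}(1) is attained for every $r$.
\end{example}

\begin{example}
Take $r=2$, $\ba=(1,1)$ and $\bb=(0,1)$, as in \cite[\S4]{CLMP}. For every $s$, the substitution $x\mapsto x$, $y_0\mapsto x-y_0$ identifies the two cohomology rings. So the symplectic class cannot be omitted from Theorem \ref{uniqueness}. No integer $C$ satisfies $\sigma_1(0,\bb)=\sigma_1(C,C+\ba)$ here. The implication (1)$\Rightarrow$(4) of \cite[Proposition 1.2]{F} therefore needs to allow a sign, as \cite[Theorem 6.1]{CMS} does. We have not used that proposition.
\end{example}

\end{document}
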